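\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}

\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cF}{\mathcal F}
\newcommand{\bF}{\overline{\mathcal F}}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\cor}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\irr}{\mathrm{irr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Free energy functions to all orders]{Dubrovin--Zhang free energy functions to all orders and universal identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shadrin and Wang proved that the leading term of a Dubrovin--Zhang free energy function is a sum of Witten--Kontsevich free energies. They asked for the next term and for the corresponding universal identities. We determine all the terms, for every semisimple cohomological field theory, homogeneous or not. This gives a short formula for the next term and an optimal degree bound for the terms that mix several canonical coordinates. For the two leading orders we also remove semisimplicity, and we obtain explicit universal identities in all genera.
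\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Witten--Kontsevich theorem \cite{W,K}, the KdV hierarchy governs the intersection numbers $\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g$ of $\psi$-classes on $\Mb_{g,n}$. Dubrovin and Zhang \cite{DZ} attached a similar hierarchy to each semisimple Frobenius manifold, and the construction extends to semisimple cohomological field theories (CohFTs) \cite{BPS}. The hierarchy is encoded by the higher genus free energies, written in jet variables. These functions are complicated: the genus two formula already fills several pages \cite{DZ,DLZ}.

Shadrin and Wang \cite{SW} computed their leading term in every genus by means of the loop equation, and deduced a family of universal identities. In \cite[Sect.\,4]{SW} they ask for the next order term and its identities, and they expect that the loop equation cannot be avoided there. They also introduce more general operators, whose action they leave undetermined. We answer these questions without the loop equation.

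Let $\Omega$ be a CohFT with values in even cohomology, on a complex vector space $V$ with metric $\eta$, basis $e_1,\dots,e_N$ and flat unit $\one=e_1$. The dual basis is $e^\alpha$, and repeated Greek indices are summed. Let $\cF_g(t^{\alpha,k})$ be the descendant potentials and $\cor{\cdots}_g$ their derivatives. Let $F$ and $G$ be the restrictions of $\cF_0$ and $\cF_1$ to the small phase space. Put
\[
\p_x=\frac{\p}{\p t^{1,0}},\qquad v=v^\alpha e_\alpha=\cor{\tau_{\alpha,0}\tau_{1,0}}_0\,e^\alpha,\qquad v^{\alpha,k}=\p_x^kv^\alpha .
\]
For $g\geq2$, the potential $\cF_g$ is an element $F_g$ of the ring
\[
\cB=\mathbb C[[v,\,v_x-\one]]\,[v^{\alpha,k}:k\geq2].
\]
We give degree $0$ to functions of $v$ and set $\deg v^{\alpha,k}=k-1$ for $k\geq 1$. The elements of degree at most $m$ form a subspace $\cB_{\leq m}$. We write $K_g(u^{(1)},u^{(2)},\dots)$ for the free energy of the point, so that
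\[
K_1=\frac1{24}\log u_x,\qquad K_2=\frac{u^{(4)}}{1152u_x^2}-\frac{7u_{xx}u^{(3)}}{1920u_x^3}+\frac{u_{xx}^3}{360u_x^4}.
\]
Sums over $g_1+g_2=g$ are always over ordered pairs of positive integers.

Suppose that $\Omega$ is semisimple, with canonical coordinates $u^i$ and $\eta=\sum_ih_i^2(du^i)^2$. We then use the jets $u^{i,k}$, of degree $k-1$, which define the same filtration. Put $K_g^i=K_g(u^{i,1},u^{i,2},\dots)$. A semisimple Frobenius manifold defines, near each point, a homogeneous theory of this kind. As in \cite{SW}, we identify its $F_g$ with the Dubrovin--Zhang free energies. For such theories and $g\geq2$, the main theorem of \cite{SW} reads
\begin{equation}\label{eq:SW}
F_g=\sum_{i=1}^Nh_i^{2-2g}K_g^i+H_g,\qquad H_g\in\cB_{\leq3g-4}.
\end{equation}

Our first result makes \eqref{eq:SW} exact. Let $R(z)=1+R_1z+\cdots$ be Givental's matrix in the orthonormal frame $h_i^{-1}\p/\p u^i$ (see Sect.\,\ref{sec:ss}). Define functions $a_{i,m}$ and $E^{ij}_{kl}$ of $u$ by
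\[
\sum_ma_{i,m}z^m=\sum_j\big(R(z)^{-1}\big)_{ij}h_j,\qquad
\sum_{k,l}E^{ij}_{kl}z_1^kz_2^l=\frac{\big(1-R(z_1)^{-1}R(-z_2)\big)_{ij}}{z_1+z_2}.
\]
The key step is to give each canonical coordinate a spatial variable of its own. With $U^j(s)=\sum_{k\geq1}u^{j,k}s^k/k!$, set
\begin{equation}\label{eq:X}
X_i(s)=\sum_{m\geq0}\int_0^s\frac{\big(U^i(s)-U^i(\sigma)\big)^m}{m!}\,a_{i,m}\big(u+U(\sigma)\big)\,d\sigma,\qquad
w^{i,k}=\frac{d^kU^i}{dX_i^k}\bigg|_{s=0}.
\end{equation}
Since $X_i'(0)=h_i$, the $w^{i,k}$ are differential polynomials and $w^{i,1}=u^{i,1}/h_i$. Finally, let $D_k$ be the derivation that commutes with $\p_x$ and satisfies $D_ku=u^ku_x/k!$. For $2g-2+n>0$ put
\[
K_{g;k_1,\dots,k_n}=D_{k_1}\cdots D_{k_n}K_g\big|_{u=0},
\]
where $D_kD_lK_0$ stands for $u^{k+l+1}/(k!\,l!\,(k+l+1))$.

\begin{theorem}\label{thm:all}
For every semisimple CohFT and every $g\geq2$,
\begin{equation}\label{eq:all}
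F_g=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_{i,k}\ \prod_{\text{edges }\{\ell,\ell'\}}E^{i(\ell)i(\ell')}_{k(\ell)k(\ell')}\prod_{\text{vertices }\nu}K_{g(\nu);k(\nu)}\big(w^{i(\nu),1},w^{i(\nu),2},\dots\big).
\end{equation}
Here $\Gamma$ runs over stable graphs of genus $g$ without legs. The map $i$ assigns an index in $\{1,\dots,N\}$ to each vertex, and half-edges inherit it. The map $k$ assigns a nonnegative integer to each half-edge, and $k(\nu)$ lists its values at $\nu$. If $\Gamma$ has $|\Gamma|$ edges, the corresponding summand has degree at most $3g-3-|\Gamma|-\sum_\ell k(\ell)$.
\end{theorem}

The graph without edges contributes $\sum_iK_g(w^{i,1},w^{i,2},\dots)$. The term of degree $3g-3-d$ comes from a finite list of labeled graphs. Apart from the distribution of the genus, this list does not depend on $g$.

To state the case $d=1$, write $R_1=(\gamma_{ij})$. For $i\neq j$ these are the rotation coefficients. In the homogeneous case $\gamma_{ii}=\sum_{j\neq i}(u^i-u^j)\gamma_{ij}^2$.

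\begin{theorem}\label{thm:next}
Consider a semisimple CohFT, let $g\geq2$, and put $H_g=F_g-\sum_ih_i^{2-2g}K^i_g$.
\begin{enumerate}
\item Modulo $\cB_{\leq3g-5}$,
\begin{align}\label{eq:next}
H_g\equiv{}&\sum_{i,j}\gamma_{ij}h_i^{1-2g}h_j\sum_{k>l\geq1}\binom k{l+1}\big((l+1)u^{i,l}-u^{j,l}\big)u^{i,k-l}\frac{\p K_g^i}{\p u^{i,k}}\\
&+\frac12\sum_{i,j}\gamma_{ij}\sum_{g_1+g_2=g}h_i^{1-2g_1}h_j^{1-2g_2}\,\p_xK^i_{g_1}\,\p_xK^j_{g_2}+\frac12\sum_i\gamma_{ii}h_i^{2-2g}\,\p_x^2K^i_{g-1}.\notag
\end{align}
\item If a Laurent monomial in the $u^{i,k}$, $k\geq1$, occurs in $F_g$ and involves $r$ different indices $i$, then its degree is at most $3g-2-r$. For each $1\leq r\leq3g-2$, this bound is attained by a semisimple Frobenius manifold of dimension $r$.
\end{enumerate}
\end{theorem}

For $i\ne j$, the coefficient of $u^{j,3g-3}(u^{i,1})^{1-g}$ in \eqref{eq:next} is $-\gamma_{ij}h_i^{1-2g}h_j/(24^gg!)$. So $\deg H_g=3g-4$ as soon as one rotation coefficient is nonzero. In terms of derivatives, part (2) gives
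\[
\frac{\p^nF_g}{\p u^{i_1,k_1}\cdots\p u^{i_n,k_n}}=0\qquad\text{if } k_j\geq 1\text{ and }\ k_1+\dots+k_n\geq3g-1+n-\#\{i_1,\dots,i_n\}.
\]
This is stronger than \eqref{eq:SW} once three different indices occur.

We now drop semisimplicity. Suppose we are given a commutative associative product on $V$ compatible with $\eta$, a symmetric $4$-form $c$ and a linear form $\theta$. Put $\Delta=e^\alpha e_\alpha$, let $\tr(a)$ be the trace of multiplication by $a$, and define
\begin{align*}
P(a,b)&=c(e^\alpha,e^\beta,ae_\alpha e_\beta,b),& Q(a,b)&=c(e^\alpha,ae_\alpha,e^\beta,be_\beta),\\
W(a)&=c(e^\alpha,e^\beta,e^\gamma,ae_\alpha e_\beta e_\gamma),& L(a)&=24\,\theta(a\Delta)+Q(a,1).
\end{align*}
An empty product, written $1$, acts as the identity.

In the next theorem the product is the Frobenius product at $v$, while $c=d^4F$ and $\theta=dG$. Define vectors
\begin{equation}\label{eq:y}
y_0=v_x^{-1},\qquad y_{k+1}=v_x^{-1}\cdot\p_xy_k .
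\end{equation}
For the point these are the scalars $y_k=d^{k+1}x/du^{k+1}$, which can replace the $u^{(k)}$, $k\geq 1$, as variables. Let $\Phi_g,\Phi'_g,\Phi''_g$ be $K_g,\p_xK_g,\p_x^2K_g$ written in these variables, and put
\[
\Sigma_g=\sum_{g_1+g_2=g}\Phi'_{g_1}\Phi'_{g_2},\quad
\Lambda_g=\frac{\Phi''_{g-1}+\Sigma_g}{24}-\frac1{12}\sum_{k\geq1}y_{k-1}\frac{\p\Phi_g}{\p y_k},\quad
\mathrm M_g=10\Lambda_g-\frac{\Phi''_{g-1}}2-\Sigma_g .
\]
For $g\geq2$ these expressions lie in $\mathbb Q[y_0^{\pm1},y_1,y_2,\dots]$. We evaluate them on the vectors \eqref{eq:y} in the Frobenius algebra.

\begin{theorem}\label{thm:gen}
For every CohFT with flat unit and every $g\geq2$, modulo $\cB_{\leq3g-5}$,
\begin{align}\label{eq:gen}
F_g\equiv{}&\tr(\Delta^{g-1}\Phi_g)+L(\Delta^{g-2}\Lambda_g)+W(\Delta^{g-3}\mathrm M_g)\\
&+\sum_{k\geq1}P\Big(\Delta^{g-2}\frac{\p\Phi_g}{\p y_k},\,y_{k-1}\Big)+\frac12\sum_{g_1+g_2=g}Q\big(\Delta^{g_1-1}\Phi'_{g_1},\Delta^{g_2-1}\Phi'_{g_2}\big),\notag
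\end{align}
where the term with $W$ is omitted for $g=2$. In particular, $F_g\equiv\tr\big(\Delta^{g-1}K_g(v_x,v_{xx},\dots)\big)$ modulo $\cB_{\leq3g-4}$.
\end{theorem}

For the universal identities we take instead the data on the large phase space:
\begin{equation}\label{eq:big}
\begin{gathered}
\eta(e_\alpha e_\beta,e_\gamma)=\cor{\tau_{\alpha,0}\tau_{\beta,0}\tau_{\gamma,0}}_0,\qquad \theta(e_\alpha)=\cor{\tau_{\alpha,0}}_1,\\
c(e_\alpha,e_\beta,e_\gamma,e_\delta)=\cor{\tau_{\alpha,0}\tau_{\beta,0}\tau_{\gamma,0}\tau_{\delta,0}}_0 .
\end{gathered}
\end{equation}
Multiplication by $\Delta$ is then the matrix $M$ of \cite{SW}. The Eguchi--Xiong vector fields $O_k(a)$ \cite{EX} are linear in $a$ and are defined by
\begin{equation}\label{eq:EX}
\frac{\p}{\p t^{\alpha,p}}=\sum_{k=0}^pO_k(S_{p-k}e_\alpha),\qquad S_0=1,\quad S_{p+1}e_\alpha=\cor{\tau_{\alpha,p}\tau_{\beta,0}}_0\,e^\beta .
\end{equation}
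Given $a_1,\dots,a_n\in V$, integers $k_1,\dots,k_n$ and $I\subset[n]=\{1,\dots,n\}$, write $a_I=\prod_{j\in I}a_j$, $\tau_I=\prod_{j\in I}\tau_{k_j}$ and $\hat\jmath=[n]\setminus\{j\}$. The symbol $\sum'$ denotes the sum over $g_1+g_2=g$ and $I\sqcup J=[n]$.

\begin{theorem}\label{thm:id}
Consider any CohFT with flat unit, and let $g,n,k_1,\dots,k_n\geq1$. If $\sum k_j\geq3g-3+n$, then
\begin{equation}\label{eq:id0}
O_{k_1}(a_1)\cdots O_{k_n}(a_n)\cF_g=\langle\tau_{[n]}\rangle_g\tr(\Delta^{g-1}a_{[n]}).
\end{equation}
If $g\geq2$ and $\sum k_j=3g-4+n$, then
\begin{align}\label{eq:id1}
O_{k_1}(a_1)\cdots O_{k_n}(a_n)\cF_g={}&\lambda\,L(\Delta^{g-2}a_{[n]})+\mu\,W(\Delta^{g-3}a_{[n]})+\sum_jb_j\,P(\Delta^{g-2}a_{\hat\jmath},a_j)\\
&+\frac12{\sum}'b_{g_1,I}\,Q(\Delta^{g_1-1}a_I,\Delta^{g_2-1}a_J).\notag
\end{align}
The term with $W$ is omitted for $g=2$, and the constants are
\begin{gather*}
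b_j=\langle\tau_{k_j+1}\tau_{\hat\jmath}\rangle_g,\qquad b_{g_1,I}=\langle\tau_0\tau_I\rangle_{g_1}\langle\tau_0\tau_J\rangle_{g_2},\qquad b_{\irr}=\langle\tau_0^2\tau_{[n]}\rangle_{g-1},\\
\lambda=\frac1{12}\Big(\langle\tau_2\tau_{[n]}\rangle_g-\sum_jb_j\Big)+\frac1{24}\Big(b_{\irr}+{\sum}'b_{g_1,I}\Big),\qquad \mu=10\lambda-\frac{b_{\irr}}2-{\sum}'b_{g_1,I}.
\end{gather*}
\end{theorem}

For example, take $n=1$. We have $24^gg!\,\langle\tau_{3g-2}\rangle_g=1$, and the Virasoro constraint $L_1$ gives $24^gg!\,\langle\tau_2\tau_{3g-3}\rangle_g=1+\frac{12}5g(g-1)$. So \eqref{eq:id1} becomes
\[
24^gg!\;O_{3g-3}(a)\cF_g=\frac{g(g+4)}5L(\Delta^{g-2}a)+2g(g-2)W(\Delta^{g-3}a)+P(\Delta^{g-2},a).
\]
Theorem \ref{thm:id} also gives the action of the general operators of \cite{SW} (Corollary \ref{cor:A}).

Several ingredients come from earlier work. The graph sum behind \eqref{eq:all} is Givental's \cite{G1,G2}. There the vertices are evaluated at parameters defined through the times and the calibration. Our addition is the local formula \eqref{eq:X} for these parameters, together with its consequences. The scalar $y_k$ are essentially the variables of Itzykson and Zuber \cite{IZ}, and the relation between jets and ancestors is developed in \cite{Ge}. Identity \eqref{eq:id0} is the easy part of Theorem \ref{thm:id}; the case $n=1$ is discussed in \cite{SW}. In genus two, \eqref{eq:id1} is a consequence of known tautological relations, see \cite{L}. In all genera, the existence of such identities follows from \cite{CJWZ}, and certain coefficients of topological recursion relations are computed in \cite{JW}. The point of \eqref{eq:id1} is that all its coefficients are explicit. The test curves in its proof are those used in \cite{GKM}.

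\subsection*{Organization of the paper}
Theorems \ref{thm:all}--\ref{thm:gen} are proved in Sect.\,\ref{sec:str}. Sect.\,\ref{sec:id} contains the proof of Theorem \ref{thm:id} and treats more general identities. Sect.\,\ref{sec:con} says what remains open.

\section{Structure of the free energy functions}\label{sec:str}

The three structural theorems start from one expression of $F_g$ as an ancestor potential. In the semisimple case we evaluate it by the Givental--Teleman theorem. In general we evaluate its first two terms using $H^0$ and $H^2$ of $\Mb_{g,n}$.

\subsection{Ancestor potentials in jet variables}\label{sec:anc}
Let $\pi_m$ forget the last $m$ marked points. Regard $v$ for a moment as a free parameter. The shifted CohFT and its ancestor potentials are
\begin{align*}
\Omega^v_{g,n}(a_1,\dots,a_n)&=\sum_m\frac1{m!}\pi_{m*}\Omega_{g,n+m}(a_1,\dots,a_n,v,\dots,v),\\
\bF^v_g(T)&=\sum_{n>2-2g}\frac1{n!}\int_{\Mb_{g,n}}\Omega^v_{g,n}\big(T(\psi_1),\dots,T(\psi_n)\big),\qquad T\in V[[z]].
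\end{align*}
Put $t(z)=\sum t^{\alpha,k}e_\alpha z^k$. Let $S_v=\sum_pS_pz^{-p}$, with the $S_p$ of \eqref{eq:EX} evaluated at the point $v$ of the small phase space. Define $T$ by
\[
T-z\one=\big[S_v\,(t(z)-z\one)\big]_+ .
\]
We use the following standard facts \cite{DW,KM,G2,Ge}.
\begin{enumerate}
\item[(A)] The derivative of $S_v$ along $a\in V$ satisfies $z\,\p_aS_v=a\cdot S_v$.
\item[(B)] For independent $t$ and $v$, the difference $\cF_g(t)-\bF^v_g(T)$ is zero if $g\geq2$. It equals $G(v)$ if $g=1$, and it is at most quadratic in $t$ if $g=0$.
\item[(C)] For $v=v(t)$, the series $T$ has no constant term, and the coefficients of $S_v$ are the operators $S_p$ at the point $t$.
\end{enumerate}
From now on $v=v(t)$. All coefficients of $T$ vanish at $t=0$. The jets $v^{\alpha,k}$ are formal coordinates on the large phase space, so identities between potentials are identities between functions of jets.

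\begin{lemma}\label{lem:y}
We have $T=z(\one-y)$, where $y=\sum_ky_kz^k$ is given by \eqref{eq:y}. For $k\geq1$ we have $O_k(a)v=0$ and $O_k(a)T=az^k$.
\end{lemma}

\begin{proof}
By (C) we can define a series $y$ by $T=z(\one-y)$, and its constant term $y_0$ is invertible. At fixed $v$ we have $\p T/\p t^{\alpha,p}=\sum_{k\leq p}S_{p-k}e_\alpha z^k$. By \eqref{eq:EX}, the derivative of $T$ along $O_k(a)$ at fixed $v$ is therefore $az^k$. By (A), the derivative of $T$ in $v$ along a vector $b$ is $-b\cdot y$. Hence
\[
O_k(a)T=az^k-\big(O_k(a)v\big)\cdot y .
\]
The left side has no constant term. For $k\geq1$ this forces $O_k(a)v=0$, and so $O_k(a)T=az^k$. For $O_0(\one)=\p_x$ the equation reads
\begin{equation}\label{eq:ode}
v_x\cdot y=\one+z\,\p_xy,
\end{equation}
which is the recursion \eqref{eq:y}.
\end{proof}

Thus $F_g=\bF_g^v(z(\one-y))$ for $g\geq2$. Let $F_{g,d}$ be the contribution of the components of $\Omega^v$ in $H^{2d}$. By dimension, it is a polynomial in $y_1,y_2,\dots$ of weight $3g-3-d$, where $y_k$ has weight $k$. Its coefficients are power series in $v$ and $\one-y_0$. Since $\p_x$ raises the degree by at most one, $\deg y_k\leq k$. Therefore
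\begin{equation}\label{eq:Fgd}
F_g=\sum_{d\geq0}F_{g,d},\qquad F_{g,d}\in\cB_{\leq3g-3-d}.
\end{equation}

For the point, $D_k=\p/\p t_k$ on functions of jets. The condition $u=0$ means $t_0=0$, and there $T=t$. So $K_{g;k_1,\dots,k_n}$ is the corresponding derivative of $\cF_g^{KdV}$ at $t(z)=z(1-y)$. The dilaton equation gives
\begin{equation}\label{eq:K}
K_{g;k_1,\dots,k_n}=\sum_{m\geq0}\frac{(-1)^m}{m!}\sum_{l_1,\dots,l_m\geq1}\langle\tau_{k_1}\cdots\tau_{k_n}\tau_{l_1+1}\cdots\tau_{l_m+1}\rangle_g\frac{y_{l_1}\cdots y_{l_m}}{y_0^{2g-2+n+m}}.
\end{equation}
We shall use two consequences.
\begin{enumerate}
\item[(K1)] $K_{g;k_1,\dots,k_n}\in\mathbb Q[u_x^{\pm1},u_{xx},\dots]$ is homogeneous of degree $3g-3+n-\sum k_j$.
\item[(K2)] The substitution $y\mapsto hy$, that is, $u^{(k)}\mapsto h^{-k}u^{(k)}$, multiplies it by $h^{2-2g-n}$.
\end{enumerate}

\subsection{The decomposition to all orders}\label{sec:ss}
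Let $\Omega$ be semisimple. Let $\Psi\colon\mathbb C^N\to V$ be the frame $h_i^{-1}\p/\p u^i$, and put $\mathbf u=\mathrm{diag}(u^1,\dots,u^N)$. We use the Givental--Teleman theorem \cite{G1,G2,T} in the following form. There is a series $R(z)=1+R_1z+\cdots$, depending on $v$, such that $R(z)R(-z)^{\top}=1$,
\begin{equation}\label{eq:R}
z\,\p_a(\Psi R)+\Psi R\,\p_a\mathbf u=a\cdot\Psi R\qquad(a\in V),
\end{equation}
and
\begin{equation}\label{eq:GT}
\exp\sum_g\varepsilon^{2g-2}\bF^v_g(T)=\exp\Big(\frac{\varepsilon^2}2\sum\frac{E^{ij}_{kl}}{h_ih_j}\frac{\p^2}{\p t^i_k\p t^j_l}\Big)\prod_i\exp\sum_g\Big(\frac\varepsilon{h_i}\Big)^{2g-2}\cF^{KdV}_g(t^i),
\end{equation}
where the right side is evaluated at $t^i(z)=z+h_i^{-1}\big(R^{-1}\Psi^{-1}(T-z\one)\big)_i$. No homogeneity is needed. We also use the Darboux--Egorov equations \cite[Lecture 3]{D}: for $\p_j=\p/\p u^j$ and distinct $i,j,l$,
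\begin{equation}\label{eq:DE}
\p_jh_i=\gamma_{ij}h_j,\qquad\p_l\gamma_{ij}=\gamma_{il}\gamma_{lj},\qquad\sum_{m=1}^N\p_mh_i=0.
\end{equation}

\begin{lemma}\label{lem:Y}
Let $Y^i=\sum_kY^i_kz^k$ be the components of $Y=R^{-1}\Psi^{-1}y$. Then
\begin{equation}\label{eq:Y}
Y^i_k=\sum_{m=0}^k\Big(\frac1{u^{i,1}}\p_x\Big)^{k-m}\frac{a_{i,m}}{u^{i,1}}.
\end{equation}
The substitution $u^{(l)}=w^{i,l}$ turns the scalar variable $y_k$ into $Y^i_k$.
\end{lemma}

\begin{proof}
Insert $y=\Psi RY$ into \eqref{eq:ode} and use \eqref{eq:R} with $a=v_x$. This gives $\one=\Psi R(\mathbf u_xY-z\p_xY)$. Since $\Psi^{-1}\one=(h_1,\dots,h_N)$, the system decouples:
\[
u^{i,1}Y^i=\sum_ma_{i,m}z^m+z\,\p_xY^i .
\]
Solving it order by order in $z$ gives \eqref{eq:Y}.

Now use $U=U^i(s)$ as a formal coordinate in place of $s$. By the definition of $w^{i,l}$, the substitution turns $y_k$ into $d^{k+1}X_i/dU^{k+1}$ at $s=0$. By Cauchy's formula for repeated integrals, the $m$-th summand of $X_i$ is the $(m+1)$-fold integral of $a_{i,m}/U'$ with respect to $U$, taken from $0$. Its $(k+1)$-st derivative at $0$ vanishes if $m>k$. Otherwise it equals the $m$-th summand of \eqref{eq:Y}.
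\end{proof}

Besides $\deg$, we need the degree $\deg_i$ for which $\deg_iu^{i,k}=k-1$ and $\deg_iu^{j,k}=k$ when $j\neq i$. Functions of $u$ still have degree zero.

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item Modulo $\cB_{\leq k-3}$,
\[
h_i^kw^{i,k}\equiv u^{i,k}+\sum_j\gamma_{ij}\frac{h_j}{h_i}\sum_{l=1}^{k-1}\binom k{l+1}\big((l+1)u^{i,l}-u^{j,l}\big)u^{i,k-l}.
\]
\item We have $\deg_iw^{i,k}\leq k-1$. The part with $\deg_i=k-1$ is obtained by replacing $X_i'(s)$ with $h_i(u+U(s))|_{U^i=0}$. In particular, it is linear in the jets of $u^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $s$ degree $-1$, so that each $U^j(s)$ has degree $-1$. We have $a_{i,0}=h_i$ and $a_{i,1}=-\sum_j\gamma_{ij}h_j$. By \eqref{eq:DE}, $\sum_j\p_jh_i\,U^j=\sum_j\gamma_{ij}h_j(U^j-U^i)$. Hence, up to terms of degree at most $-3$,
\[
\xi:=\frac{X_i(s)}{h_i}=s+\beta(s),\qquad\beta(s)=\sum_j\gamma_{ij}\frac{h_j}{h_i}\Big(\int_0^sU^j(\sigma)\,d\sigma-sU^i(s)\Big).
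\]
To the same accuracy $U^i(s)=U^i(\xi)-\beta(\xi)(U^i)'(\xi)$. Taking $k$ derivatives in $\xi$ at $0$ proves (1).

Now set $\deg_is=-1$. Then $\deg_iU^i=-1$ and $\deg_iU^j=0$ for $j\neq i$. So $X_i'(s)$ is the sum of $h_i(u+U(s))|_{U^i=0}$, which has $\deg_i=0$, and terms with negative $\deg_i$. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:y}, formula \eqref{eq:GT} is evaluated at $t^i(z)=z(1-Y^i/h_i)$. Wick's theorem writes $F_g$ as a sum over connected graphs of genus $g$. Since $t^i_0=0$, the derivatives of $\cF_0^{KdV}$ of order at most two vanish, and only stable graphs contribute.

Move the factor $1/h_i$ of each half-edge to its vertex. A vertex $\nu$ with index $i$ and valence $n(\nu)$ then contributes $h_i^{2-2g(\nu)-n(\nu)}K_{g(\nu);k(\nu)}$ evaluated at $y=Y^i/h_i$. By (K2) and Lemma \ref{lem:Y}, this equals $K_{g(\nu);k(\nu)}(w^{i,1},w^{i,2},\dots)$. This proves \eqref{eq:all}.

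The degree bound follows from (K1), since $w^{i,1}=u^{i,1}/h_i$, $\deg w^{i,k}\leq k-1$, and $\sum_\nu(3g(\nu)-3+n(\nu))=3g-3-|\Gamma|$.
\end{proof}

\subsection{The next order term and the mixed terms}

\begin{proof}[Proof of Theorem \ref{thm:next}]
(1) Modulo $\cB_{\leq3g-5}$, only two kinds of summands of \eqref{eq:all} survive. The graph without edges gives, by (K2),
\[
\sum_ih_i^{2-2g}K_g\big(h_iw^{i,1},h_i^2w^{i,2},\dots\big).
\]
By Lemma \ref{lem:w}(1) and Taylor's formula, this is $\sum_ih_i^{2-2g}K^i_g$ plus the first line of \eqref{eq:next}. The other summands have one edge and $k=0$. In them we may replace $w^{i,k}$ by $h_i^{-k}u^{i,k}$. Since $E^{ij}_{00}=\gamma_{ij}$ and $D_0=\p_x$, they give the second line, again by (K2).

(2) Expand each vertex factor of \eqref{eq:all} into monomials. Call a factor $u^{j,l}$ at the vertex $\nu$ \emph{foreign} if $j\neq i(\nu)$. Foreign factors occur only with positive exponents. By (K1) and Lemma \ref{lem:w}(2), a product with $m$ foreign factors in total has degree at most
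\[
3g-3-|\Gamma|-\sum_\ell k(\ell)-m .
\]
The graph has at most $|\Gamma|+1$ vertices, so the product involves $r\leq|\Gamma|+1+m$ indices. This proves the bound.

For $r=1$ the bound is attained by $K_g$. Let $2\leq r\leq3g-2$ and $N=r$. Fix a point with distinct $u^i$. By \cite[Lecture 3]{D}, there is a semisimple Frobenius manifold with any prescribed value, at this point, of the diagonalizable skew matrix $\mathsf V_{ij}=(u^j-u^i)\gamma_{ij}$ and of its eigenvector $(h_i)$, provided all $h_i\neq0$. We take
\[
\mathsf V_{1j}=-\mathsf V_{j1}=1,\quad\mathsf V_{jl}=0\quad(j,l>1),\qquad h=(\sqrt{1-r},-1,\dots,-1),
\]
and evaluate all coefficients at this point.

Let $Z$ be the sum of those terms of $F_g$ of degree $3g-2-r$ in which the exponents of the jets of $u^1$ add up to $1-g$, and the exponents of the jets of each other $u^j$ add up to $1$. These terms involve all $r$ indices. It suffices to show that $Z\neq0$.

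For a product contributing to $Z$, all the inequalities above are equalities. So $\Gamma$ is a tree, $k=0$, the indices of the vertices and of the foreign factors are pairwise distinct, and each vertex contributes its part of top $\deg_{i(\nu)}$. By (K1) and (K2), the exponents in each monomial of $K_{g(\nu);0,\dots,0}$ add up to $1-g(\nu)$. By Lemma \ref{lem:w}(2), so do the exponents of the jets of $u^{i(\nu)}$. Hence the index $1$ sits on a vertex of genus $g$. A stable tree with an edge and no legs has two leaves of positive genus. Therefore $\Gamma$ has no edges.

It follows that $Z$ is the part of $\Phi_g$ that is linear in the jets of each of $u^2,\dots,u^r$, after the substitution
\[
y_k=\frac{d^k}{(dU^1)^k}\,\frac{h_1(u^1,u^2+U^2,\dots,u^r+U^r)}{(U^1)'}\bigg|_{s=0}.
\]
For distinct $j_1,\dots,j_m>1$, equations \eqref{eq:DE} express $\p_{j_1}\cdots\p_{j_m}h_1$ as the sum of $\gamma_{1j_1}\gamma_{j_1j_2}\cdots\gamma_{j_{m-1}j_m}h_{j_m}$ over all orderings of the indices. This vanishes at our point when $m\geq2$. Consequently
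\[
Z=\prod_{j=2}^r\gamma_{1j}h_j\sum_{k_2,\dots,k_r\geq1}\beta_{2,k_2}\cdots\beta_{r,k_r}\frac{\p^{r-1}\Phi_g}{\p y_{k_2}\cdots\p y_{k_r}},\qquad\beta_{j,k}=\frac{d^k}{(dU^1)^k}\frac{U^j}{(U^1)'}\bigg|_{s=0},
\]
where the derivatives of $\Phi_g$ are taken at $u^{(k)}=h_1^{-k}u^{1,k}$. The $\beta_{j,k}$ arise from the $u^{j,k}$ by an invertible triangular change of variables. So $Z=0$ would imply $\p^{r-1}\Phi_g/\p y_1^{r-1}=0$. This is impossible by \eqref{eq:K}, because $r-1\leq3g-3$ and $\langle\tau_2^{3g-3}\rangle_g>0$.
\end{proof}

As a check, take $N=1$, $h_1=1$ and $g=2$. Then \eqref{eq:next} equals $\gamma_{11}\big(\frac{u^{(3)}}{40u_x}-\frac{11u_{xx}^2}{480u_x^2}\big)$, in agreement with the genus two Hodge potential of \cite{DLYZ}.

\subsection{Arbitrary cohomological field theories}
The following statement is used for both Theorem \ref{thm:gen} and Theorem \ref{thm:id}.

\begin{proposition}\label{prop:H2}
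Let $\Xi$ be a CohFT on $(V,\eta)$ with coefficients in a commutative $\mathbb C$-algebra; no unit axiom is required. Take the product defined by $\Xi_{0,3}$, and put $c=\int\Xi_{0,4}$ and $\theta=\int\Xi_{1,1}$. For $g,n,k_j$ as in the two cases of Theorem \ref{thm:id}, the integral
\[
\int_{\Mb_{g,n}}\Xi_{g,n}(a_1,\dots,a_n)\,\psi_1^{k_1}\cdots\psi_n^{k_n}
\]
equals the right side of \eqref{eq:id0} and of \eqref{eq:id1}, respectively.
\end{proposition}

\begin{proof}
Restrict $\Xi_{g,n}(a_1,\dots,a_n)$ to a maximally degenerate curve. The splitting axioms show that its component in $H^0$ is $\eta(\Delta^ga_1\cdots a_{n-1},a_n)$. For $g\geq1$ this equals $\tr(\Delta^{g-1}a_{[n]})$, which settles the first case.

In the second case we need the component $\xi\in H^2(\Mb_{g,n})$. Let $\delta_{\irr}$ be the class of the divisor of curves with a nonseparating node. Let $\delta_{g_1,I}=\delta_{g_2,J}$ be the classes of the separating divisors with $g_1,g_2\geq1$. Put
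\[
\zeta=10\lambda_1-\delta_{\irr}-{\sum}'\delta_{g_1,I}.
\]
Each divisor occurs twice in $\sum'$. By \cite[Theorem 2.2]{AC} and Mumford's formula for $\kappa_1$, the group $H^2$ is spanned by $\lambda_1$, the $\psi_j$ and the boundary divisors, and $\zeta=0$ when $g=2$. So we can write
\[
\xi=x_L\lambda_1+x_W\zeta+\sum_jx_j\psi_j+\frac12{\sum}'x_{g_1,I}\delta_{g_1,I}+\xi_0 .
\]
Here $x_{g_1,I}=x_{g_2,J}$, the class $\xi_0$ is a combination of divisors with a rational tail, and $x_W=0$ if $g=2$.

We find the coefficients on four families of curves. In the first three, a rational curve with four special points moves in $\Mb_{0,4}$. All other components are smooth and fixed.
\begin{enumerate}
\item[(a)] One point is the marking $j$. The other three are attached to a curve of genus $g-2$ carrying the remaining markings.
\item[(b)] (For $g\geq3$.) All four points are attached to a curve of genus $g-3$ carrying all markings.
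\item[(c)] Two points are attached to a curve of genus $g_1-1$ with markings $I$, and two to a curve of genus $g_2-1$ with markings $J$. If such a curve would be unstable, the two points are glued to each other instead.
\item[(d)] An elliptic tail moves in $\Mb_{1,1}$ and is attached to a curve of genus $g-1$ carrying all markings.
\end{enumerate}
In (a)--(c), each of the three degenerate fibers adds $1$ to the degree of the boundary class of its new node. Each attaching point on the moving component adds $-1$ to the degree of $\delta_{\irr}$. The degrees are therefore
\begin{align*}
&\text{(a)}\quad\psi_j=1,\quad\delta_{\irr}=3-3=0;&&\text{(b)}\quad\delta_{\irr}=3-4=-1;\\
&\text{(c)}\quad\delta_{\irr}=2-4=-2,\quad\delta_{g_1,I}=1;&&\text{(d)}\quad\lambda_1=\tfrac1{24},\quad\delta_{\irr}=\tfrac12,\quad\delta_{1,\emptyset}=-\tfrac1{24}.
\end{align*}
All other generators have degree zero. So $\zeta$ has degree $1$ on (b) and degree $0$ on the other families. Computing the degree of $\xi$ on each family by the splitting axioms, we obtain
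\begin{align*}
x_j&=P(\Delta^{g-2}a_{\hat\jmath},a_j),&x_W&=W(\Delta^{g-3}a_{[n]}),\\
x_{g_1,I}&=Q(\Delta^{g_1-1}a_I,\Delta^{g_2-1}a_J),&\tfrac1{24}(x_L-x_{1,\emptyset})&=\theta(\Delta^{g-1}a_{[n]}).
\end{align*}
The last equation says that $x_L=L(\Delta^{g-2}a_{[n]})$.

It remains to integrate against $\prod\psi_j^{k_j}$. The class $\xi_0$ gives zero, since all $k_j\geq1$ and a rational tail with $m$ markings has only $m-2$ moduli. The classes $\psi_j$, $\delta_{g_1,I}$, $\delta_{\irr}$ and $\kappa_1$ give $b_j$, $b_{g_1,I}$, $\frac12b_{\irr}$ and $\langle\tau_2\tau_{[n]}\rangle_g$. Mumford's formula reads $12\lambda_1=\kappa_1-\sum_j\psi_j+\delta$, where $\delta$ is the total boundary. It shows that $\lambda_1$ gives $\lambda$, and hence that $\zeta$ gives $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By \eqref{eq:Fgd} it is enough to compute $F_{g,0}+F_{g,1}$. Apply Proposition \ref{prop:H2} to $\Xi=\Omega^v$, for which $c=d^4F$ and $\theta=dG$. Take $a_j=T_{k_j}$, where $T_k=\delta_{k,1}\one-y_{k-1}$, and sum over $n$ and all $k_j\geq1$ with weight $1/n!$.

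The intersection numbers sum to derivatives of $\cF^{KdV}$ at the algebra-valued times $t_0=0$, $t_k=T_k$. There $\p/\p t_{k+1}=-\p/\p y_k$. Thus \eqref{eq:id0} sums to $\tr(\Delta^{g-1}\Phi_g)$. The numbers $b_{\irr}$ and $\sum'b_{g_1,I}$ have generating series $\Phi''_{g-1}$ and $\Sigma_g$. The numbers $\langle\tau_2\tau_{[n]}\rangle_g-\sum_jb_j$ have generating series
\[
\sum_{k\geq1}(\delta_{k,1}-t_k)\frac{\p\cF^{KdV}_g}{\p t_{k+1}}=-\sum_{k\geq1}y_{k-1}\frac{\p\Phi_g}{\p y_k}.
\]
So $\lambda$ and $\mu$ have generating series $\Lambda_g$ and $\mathrm M_g$. This gives the terms with $L$ and $W$ in \eqref{eq:gen}, and the term with $Q$ arises in the same way. The terms with $P$ sum to $-\sum_kP(\Delta^{g-2}\p\Phi_g/\p y_k,T_k)$. Since the unit is flat, $P(a,\one)=0$, and we may replace $T_k$ by $-y_{k-1}$. This proves \eqref{eq:gen}.

For the last assertion, note that the degree does not increase when $\p_x$ acts on the structure constants. So modulo $\cB_{\leq k-1}$, the vector $y_k$ is the scalar expression for $y_k$ evaluated at $u^{(l)}=\p_x^lv$. Substituting this in $F_{g,0}$ gives the claim.
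\end{proof}

\section{Universal identities}\label{sec:id}

\subsection{The two leading orders}
With $T=z(\one-y)$, define
\[
\widetilde\Omega_{g,n}(a_1,\dots,a_n)=\sum_m\frac1{m!}\pi_{m*}\Omega^v_{g,n+m}\big(a_1,\dots,a_n,T(\psi_{n+1}),\dots,T(\psi_{n+m})\big).
\]
This is the translation of $\Omega^v$ by $T$, see \cite[Sect.\,2]{PPZ}. The sum converges as a power series in $t$, because $T$ vanishes at $t=0$. It satisfies the splitting axioms, because over a boundary divisor the forgotten points are distributed among the components in all possible ways. Below, colons denote normal ordering: the vector fields do not act on each other's coefficients.

\begin{lemma}\label{lem:O}
For $n\geq1$, $2g-2+n>0$ and $k_j\geq0$,
\begin{equation}\label{eq:O}
{:}O_{k_1}(a_1)\cdots O_{k_n}(a_n){:}\,\cF_g=\int_{\Mb_{g,n}}\widetilde\Omega_{g,n}(a_1,\dots,a_n)\,\psi_1^{k_1}\cdots\psi_n^{k_n}.
\end{equation}
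If $g\geq1$ and all $k_j\geq1$, the normal ordering may be omitted.
\end{lemma}

\begin{proof}
Differentiate (B) at fixed $v$, and then put $v=v(t)$. As in Lemma \ref{lem:y}, the left side of \eqref{eq:O} becomes the $n$-th derivative of $\bF^v_g$ at $T$ in the directions $a_jz^{k_j}$.

This derivative differs from the right side only in having $\psi_j$ in place of $\pi_m^*\psi_j$. The difference of these classes is a sum of divisors on which the point $j$ and some $l\geq1$ forgotten points form a rational tail. Such a tail has $l-1$ moduli, and each forgotten point carries a positive power of its $\psi$-class. So the difference contributes zero.

If $g\geq1$ and all $k_j\geq1$, Lemma \ref{lem:y} shows that the composition of the vector fields gives the same derivative of $\bF^v_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:id}]
By \eqref{eq:O} with all $k_j=0$, the product and the forms $c,\theta$ of $\widetilde\Omega$ are those of \eqref{eq:big}. Now apply Proposition \ref{prop:H2} to $\Xi=\widetilde\Omega$ and use Lemma \ref{lem:O} again.
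\end{proof}

\subsection{More general operators}
In our notation, the vector fields introduced at the end of \cite[Sect.\,3]{SW} are
\[
A^m_{\alpha,p}=\sum_{k=m+1}^pO_k(S_{p-k}e_\alpha),\qquad p>m\geq0 .
\]
The action of a product of $n$ of them on $\cF_g$, with $\sum m_j=3g-3$, is computed there for $n=1$ and for $g=n=2$.

\begin{corollary}\label{cor:A}
Consider any CohFT with flat unit. Put $k_j=m_j+1$, $a_j=S_{p_j-k_j}e_{\alpha_j}$ and $a_j'=S_{p_j-k_j-1}e_{\alpha_j}$, with $S_{-1}=0$. If $\sum m_j=3g-3$, then
\[
A^{m_1}_{\alpha_1,p_1}\cdots A^{m_n}_{\alpha_n,p_n}\cF_g=\langle\tau_{k_1}\cdots\tau_{k_n}\rangle_g\tr(\Delta^{g-1}a_{[n]}).
\]
If $\sum m_j=3g-4$, the left side equals the right side of \eqref{eq:id1} plus $\sum_jb_j\tr(\Delta^{g-1}a_j'a_{\hat\jmath})$.
\end{corollary}

\begin{proof}
The $S_p$ are functions of $v$, so by Lemma \ref{lem:y} they commute with all $O_k$, $k\geq1$. Expand the product and apply Theorem \ref{thm:id} to each term. The terms whose subscripts add up to more than $3g-3+n$ vanish by \eqref{eq:id0}. The remaining terms are those in the statement.
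\end{proof}

For $g=n=2$, this identifies the constant $29/5760$ found in \cite{SW} with $\langle\tau_2\tau_3\rangle_2$.

\subsection{Identities of lower order}
Identity \eqref{eq:id1} involves genus one, whereas \eqref{eq:id0} involves only genus zero. The general pattern follows quickly from a theorem of Clader, Janda, Wang and Zakharov \cite{CJWZ}. It states that for $g,n\geq1$, every monomial of degree $g$ in the $\psi$-classes on $\Mb_{g,n}$ is a combination of boundary strata decorated by $\psi$-classes only.

\begin{proposition}\label{prop:d}
Fix $d\geq0$. Every function \eqref{eq:O} with $\sum k_j\geq3g-3+n-d$ is a polynomial in correlators of genus at most $\lceil d/2\rceil$, given by the same contractions for all CohFTs with flat unit. This genus bound cannot be lowered.
\end{proposition}

\begin{proof}
Apply the cited theorem repeatedly to $\prod\psi_j^{k_j}$. We obtain a combination of decorated strata in which each vertex of genus $g'\geq1$ carries a monomial of degree at most $g'-1$. If such a vertex has valence $n'\geq1$, its class has dimension at least $2g'-2+n'\geq2g'-1$. In a nonzero term, the dimensions at the vertices are nonnegative and add up to at most $d$. Hence $g'\leq\lceil d/2\rceil$. The splitting axioms for $\widetilde\Omega$ and Lemma \ref{lem:O} now give the required polynomial.

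For optimality, let $g=\lceil d/2\rceil\geq1$, $n=1$ and $k_1=g-1$. Consider the rank one theories $\exp(s\,\mathrm{ch}_{2g-1}(\mathbb E))$, where $\mathbb E$ is the Hodge bundle. In genus less than $g$ they do not depend on $s$. At $t=0$, the function \eqref{eq:O} equals $s\int_{\Mb_{g,1}}\mathrm{ch}_{2g-1}(\mathbb E)\psi_1^{g-1}$. This integral is a nonzero multiple of $\int_{\Mb_{g,1}}\lambda_g\lambda_{g-1}\psi_1^{g-1}$, which does not vanish \cite{Fa}.
\end{proof}

\section{Conclusion}\label{sec:con}

For semisimple theories, the remainder in \eqref{eq:SW} is now determined at every order. It has two sources: the passage from $x$ to the variables $X_i$, and the edges that join the KdV vertices. Neither the Euler vector field nor the loop equation enters its computation.

Without semisimplicity, our closed formulas cover only the two leading orders. At lower orders, Proposition \ref{prop:d} shows that universal identities exist and gives the genera they need, but it does not give their coefficients. The order $d=2$ still involves only genus zero and one. Making it explicit by the method of Proposition \ref{prop:H2} would require a suitable system of test surfaces for $H^4(\Mb_{g,n})$, which we have not constructed.

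\begin{thebibliography}{99}

\bibitem{AC} E. Arbarello, M. Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998), 97--127.

\bibitem{BPS} A. Buryak, H. Posthuma, S. Shadrin, \emph{A polynomial bracket for the Dubrovin--Zhang hierarchies}, J. Differential Geom. 92 (2012), 153--185.

\bibitem{CJWZ} E. Clader, F. Janda, X. Wang, D. Zakharov, \emph{Topological recursion relations from Pixton's formula}, arXiv:1704.02011.

\bibitem{DW} R. Dijkgraaf, E. Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B 342 (1990), 486--522.

\bibitem{D} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem{DLYZ} B. Dubrovin, S.-Q. Liu, D. Yang, Y. Zhang, \emph{Hodge integrals and tau-symmetric integrable hierarchies of Hamiltonian evolutionary PDEs}, Adv. Math. 293 (2016), 382--435.

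\bibitem{DLZ} B. Dubrovin, S.-Q. Liu, Y. Zhang, \emph{On the genus two free energies for semisimple Frobenius manifolds}, arXiv:1205.5990.

\bibitem{DZ} B. Dubrovin, Y. Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem{EX} T. Eguchi, C.-S. Xiong, \emph{Quantum cohomology at higher genus: topological recursion relations and Virasoro conditions}, Adv. Theor. Math. Phys. 2 (1998), 219--229.

\bibitem{Fa} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in: Moduli of curves and abelian varieties, Vieweg, 1999, 109--129.

\bibitem{Ge} E. Getzler, \emph{The jet-space of a Frobenius manifold and higher-genus Gromov--Witten invariants}, arXiv:math/0211338.

\bibitem{GKM} A. Gibney, S. Keel, I. Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. 15 (2002), 273--294.

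\bibitem{G1} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. 2001, no. 23, 1265--1286.

\bibitem{G2} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

\bibitem{IZ} C. Itzykson, J.-B. Zuber, \emph{Combinatorics of the modular group II: the Kontsevich integrals}, Internat. J. Modern Phys. A 7 (1992), 5661--5705.

\bibitem{JW} F. Janda, X. Wang, \emph{Structures in topological recursion relations}, arXiv:2601.20673.

\bibitem{K} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.

\bibitem{KM} M. Kontsevich, Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998), 385--398.

\bibitem{L} X. Liu, \emph{Quantum product on the big phase space and the Virasoro conjecture}, Adv. Math. 169 (2002), 313--375.

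\bibitem{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Relations on $\Mb_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015), 279--309.

\bibitem{SW} S. Shadrin, Z. Wang, \emph{Structure of Dubrovin--Zhang free energy functions and universal identities}, arXiv:2405.00276.

\bibitem{T} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.

\bibitem{W} E. Witten, \emph{Two-dimensional gravity and intersection theory on moduli space}, Surveys in Differential Geometry 1 (1991), 243--310.

\end{thebibliography}

\end{document}
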